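\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[$A_n$-modules and Postnikov systems]{$A_n$-modules and Postnikov systems:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a DGA over a field. Granja and Hollander state an equivalence of categories between minimal $A_{n+1}$-modules over $H_*(A)$ and $n$-Postnikov systems based on the bar resolution. We show that with their morphisms there is in general no such equivalence, even when $A$ is the ground field. We give a short proof that the bar construction is an equivalence once $A_{n+1}$-maps are taken up to homotopy and maps of Postnikov systems are taken in the filtered homotopy category. Essential surjectivity, fullness and faithfulness are three applications of one lemma. The agreement of the two obstruction theories for realizing a module follows in its original form.
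\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a differential graded algebra over a field $k$, with homology $R=H_*(A)$. One can try in two ways to exhibit an $R$-module $X$ as the homology of a differential graded $A$-module, and each way proceeds in stages.

The first uses the $A_n$-structures of Stasheff \cite{St}. By a theorem of Kadeishvili \cite{Ka}, $R$ carries an $A_\infty$-structure which models $A$, and one adds operations $m_3,m_4,\ldots$ to $X$ until it is an $A_\infty$-module. The second is due in this setting to Benson, Krause and Schwede \cite[Appendix A]{BKS}. One realizes a free resolution of $X$ in the derived category $\cD(A)$ and assembles its terms by successive cones into a Postnikov system.

Granja and Hollander \cite{GH} compare the two by means of a bar construction. Their main theorem \cite[Theorem 1.1]{GH} asserts that minimal $A_{n+1}$-modules and $n$-Postnikov systems based on the bar resolution form equivalent categories. The morphisms are the $A_{n+1}$-maps on one side and the maps of diagrams of triangles in $\cD(A)$ on the other.

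\emph{With these morphisms the statement is false.} For $A=k$ and $n=2$ the two categories are not equivalent by any functor (Example \ref{exfaithful}). The bar construction is not faithful, because it kills null-homotopic maps. Passing to homotopy classes is not enough, because for $A=k[\epsilon]/(\epsilon^2)$ it is not full either (Example \ref{exfull}). We therefore prove a corrected statement, in which $A_{n+1}$-maps are taken up to homotopy and Postnikov systems are regarded as filtered modules. Every Postnikov system comes from a filtered module, so the correction concerns the morphisms. There is no added hypothesis on $A$, $X$ or $n$.

\begin{thm}
\label{main}
Let $A$ be a differential graded algebra over a field and let $1\leq n\leq\infty$. The bar construction is an equivalence from the category of minimal $A_{n+1}$-modules over $H_*(A)$ and homotopy classes of maps\footnote{See Definition \ref{defhomotopy}. The relation is the usual one if $n=\infty$ or if the target extends to an $A_{n+2}$-module. Otherwise the last component of a map is also reduced modulo the values of the obstruction cocycle of the target.} to the category of filtered $n$-Postnikov systems based on the bar resolution\footnote{See Definition \ref{deffiltered}.}. These equivalences commute with truncation.
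\end{thm}

The two results of \cite{GH} which compare the obstruction theories, Theorem 5.5 and Corollary 5.6, need no correction. We recover them for Postnikov systems in the original sense.

\begin{cor}
\label{maincor}
Every $n$-Postnikov system in $\cD(A)$ based on the bar resolution of $X$ is isomorphic to the one associated to an $A_{n+1}$-structure on $X$. For finite $n$, the extensions of an $A_{n+1}$-structure by one stage correspond bijectively to those of its Postnikov system.
\end{cor}

The argument in \cite{GH}, the only earlier one known to us, computes the obstructions on the Postnikov side by adding explicit null-homotopies to signed matrices, and then matches them with the $A_n$-relations. We avoid these computations. The error in an $A_n$-relation is an element of the module $X$, and it appears as a boundary in the Postnikov system. Exactness of the bar resolution forces such a boundary to vanish, and also supplies the next operation. This is Lemma \ref{key}, which applies equally to structures, maps and homotopies.

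The functor and the plan of arguing one stage at a time are taken from \cite{GH}, but we use no result of that paper. Lemma \ref{exact}(a),(b) is a form of \cite[Lemma A.12]{BKS}, and we include its proof. The coalgebra formalism is standard \cite{Br,Ke,Le}; homotopies of $A_n$-module maps appear for instance in \cite{Bu}. Example \ref{exfull} adapts Ferrand's counterexample to the additivity of traces \cite{Fe}. The remedy of replacing triangles by filtered objects goes back to Deligne and Illusie (see \cite{Fe} and \cite[Chapter V]{Il}). We do not revisit the appendix of \cite{GH} on rigidifications.

\subsection{Conventions and Notation}
Complexes are homological and may be unbounded, $s$ denotes suspension, and the Koszul sign rule is in force. Modules are unital right modules. We write $[d,u]=du-(-1)^{|u|}ud$. Throughout, $1\leq n\leq\infty$, while the indices $p,q$ are finite.

If $V$ is a graded vector space, we identify $v\in V$ with $v\otimes1\in V\otimes A$. An $A$-linear map out of $V\otimes A$ is specified by its values on $V$, and maps $V\otimes A\to M$ in $\cD(A)$ are the same as linear maps $V\to H_*(M)$. A choice made ``for each $v\in V$'' is made on a homogeneous basis and extended linearly. Primed symbols refer to a second module $X'$.

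\subsection{Organization of the paper}
Sections 2 and 3 set up $A_n$-modules and the bar construction in coalgebra form. Theorem \ref{main} is proved in Section 4 and Corollary \ref{maincor} in Section 5. The appendix contains the two counterexamples, and shows what remains true for the original morphisms.

\section{$A_n$-structures in coalgebra form}

This section fixes the definitions. We suspend $R$, so that the signs are supplied by the Koszul rule; see \cite{Ke} for the translation to the operations $m_i$.

Let $T=\bigoplus_{p\geq0}(sR)^{\otimes p}$ be the tensor coalgebra, with words $[a_1|\cdots|a_p]$ and deconcatenation $\Delta$. Write $d_A$ and $\mu$ for the differential and product of $A$.

\begin{thm}[Kadeishvili \cite{Ka}]
There are a coderivation $b\colon T\to T$ and a linear map $\tau\colon T\to A$, both of degree $-1$ and zero on the empty word, such that
\[ b^2=0,\qquad d_A\tau+\tau b+\mu(\tau\otimes\tau)\Delta=0, \]
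$b[a]=0$, $b[a|a']=(-1)^{|a|}[aa']$, and $\tau[a]$ is a cycle representing $a$.
\end{thm}

Such a pair is a minimal $A_\infty$-structure on $R$ together with a quasi-isomorphism $R\to A$. We fix any one of them.

For an $R$-module $X$ put $V_p=X\otimes(sR)^{\otimes p}$, so that $V_0=X$, and put $V_{\leq n}=\bigoplus_{p\leq n}V_p$. A homogeneous linear map $u\colon V_{\leq n}\to X'$ determines
\[ \hat u=(u\otimes1)(1\otimes\Delta)\colon V_{\leq n}\to V'_{\leq n}, \]
and $u$ is the $V'_0$-component of $\hat u$. We will often use the following observation:
\begin{equation}
\label{triangular}
\text{if $u=0$ on $V_{<p}$, then $\hat u=0$ on $V_{<p}$ and $\hat u=u$ on $V_p$.}
\end{equation}

Consider maps $m\colon V_{\leq n}\to X$ of degree $-1$ with $m|_{V_0}=0$ and $m(x[a])=-(-1)^{|x|}xa$. Given such maps $m$ and $m'$ for $X$ and $X'$, set
\[ b_m=\hat m+1\otimes b,\qquad \omega=m\,b_m,\qquad \delta u=m'\hat u-(-1)^{|u|}u\,b_m. \]

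\begin{defn}
The pair $(X,m)$ is a \emph{minimal $A_{n+1}$-module} if $\omega=0$ on $V_{\leq n}$. An \emph{$A_{n+1}$-map} $X\to X'$ is a map $g\colon V_{\leq n}\to X'$ of degree $0$ with $\delta g=0$. The composite of $g$ and $g'$ is $g'\hat g$.
\end{defn}

These are the modules and maps of \cite{GH}: the restrictions of $m$ and $g$ to $V_p$ correspond to $m_{p+1}$ and $g_{p+1}$, and $m_2$ is always the given action. The equation $\delta g=0$ on $V_1$ says that $g_1=g|_{V_0}$ is $R$-linear.

Since $b_m$ lowers word length and $m,m'$ vanish on $V_0$,
\begin{equation}
\label{depends}
\text{$\omega|_{V_p}$ depends only on $m|_{V_{<p}}$, and $\delta u|_{V_p}$ depends on $u$ only through $u|_{V_{<p}}$.}
\end{equation}
For finite $n$, an $A_{n+1}$-module thus has a well defined \emph{obstruction} $\omega\colon V_{n+1}\to X$. The structure extends to an $A_{n+2}$-structure exactly when this map is zero, and then $m|_{V_{n+1}}$ is arbitrary. Let $N(X)\subset X$ be the $R$-submodule generated by $\omega(V_{n+1})$. For $n=1$ it is zero, by associativity.

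\begin{defn}
\label{defhomotopy}
Two $A_{n+1}$-maps $g,g'\colon X\to X'$ are \emph{homotopic} if
\[ g-g'=\delta h+e, \]
where $h\colon V_{\leq n}\to X'$ has degree $1$, and $e$ vanishes on $V_{<n}$ and maps $V_n$ into $N(X')$. For $n=\infty$ we require $e=0$.
\end{defn}

Proposition \ref{faithful} will identify this relation with the kernel of a linear functor, so it is compatible with composition.

\section{The bar construction as a twisted tensor product}

In this section we turn $A_{n+1}$-modules into filtered $A$-modules. It will be important to have the formulas for $d^2$ and $[d,\hat u]$ before the $A_{n+1}$-relations are known to hold.

The two equations in Kadeishvili's theorem imply that
\[ d_0=1\otimes b\otimes1+1\otimes1\otimes d_A+t,\qquad t=1\otimes\bigl((1\otimes\mu)(1\otimes\tau\otimes1)(\Delta\otimes1)\bigr), \]
has square zero on $X\otimes T\otimes A$. This is Brown's twisted tensor product \cite{Br}. Extend each $\hat u$ to an $A$-linear map, and define
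\[ d=d_0+\hat m\quad\text{on } V_{\leq n}\otimes A. \]
Like $d_0$, this operator satisfies the Leibniz rule over $A$.

\begin{lemma}
\label{formulas}
Whether or not $\omega$ and $\omega'$ vanish, $d^2=\hat\omega$ and $[d,\hat u]=\widehat{\delta u}$.
\end{lemma}
\begin{proof}
Coassociativity gives $\hat u'\hat u=\widehat{u'\hat u}$ and $[t,\hat u]=0$, and clearly $[1\otimes1\otimes d_A,\hat u]=0$. As $b$ is a coderivation, it follows that $[d_0,\hat u]=-(-1)^{|u|}\widehat{u(1\otimes b)}$. Now expand
\[ d^2=[d_0,\hat m]+\hat m\hat m,\qquad [d,\hat u]=[d_0,\hat u]+\hat m'\hat u-(-1)^{|u|}\hat u\hat m. \qedhere \]
\end{proof}

\begin{defn}
The \emph{bar construction} on an $A_{n+1}$-module $X$ is the differential graded $A$-module $B_nX=(V_{\leq n}\otimes A,d)$, filtered by the submodules $B_pX=V_{\leq p}\otimes A$. It sends an $A_{n+1}$-map $g$ to the filtered chain map $\hat g$.
\end{defn}

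The quotient $B_pX/B_{p-1}X$ is the free module $C_p=V_p\otimes A$ with differential $1\otimes d_A$, and $\hat g$ induces $g_1\otimes1$ on it. Put $P_p=H_*(C_p)=V_p\otimes R$. The component of $d$ from $C_p$ to $C_{p-1}$ involves only the action on $X$, the product of $R$ and the cycles $\tau[a]$. It induces on homology the signed sum $D$ of the maps which multiply adjacent entries. Thus
\begin{equation}
\label{bar}
\cdots\xrightarrow{D}P_2\xrightarrow{D}P_1\xrightarrow{D}P_0\longrightarrow X\longrightarrow0
\end{equation}
is the bar resolution of $X$, written with suspended letters. It is exact \cite[8.6.12]{We} and depends only on the $R$-module $X$.

\section{Postnikov systems and the equivalence}

We now define the two categories of Postnikov systems and prove Lemma \ref{key}. We then apply it in turn to objects, maps and homotopies.

\begin{defn}
An \emph{$n$-Postnikov system based on the bar resolution} of $X$ consists of $M_0=C_0$ and exact triangles
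\[ M_{p-1}\longrightarrow M_p\xrightarrow{\ j\ }C_p\xrightarrow{\ \partial\ }sM_{p-1}\qquad(1\leq p\leq n) \]
in $\cD(A)$ such that $j\partial$ induces $D$ on homology. Here $j=\id$ on $M_0$, and $\partial$ is regarded as a map of degree $-1$. A morphism is a compatible family of maps of triangles which induces $g_1\otimes1$ on every $P_p$, for some $R$-linear $g_1\colon X\to X'$. We call this category $\cP_n$.
\end{defn}

This is \cite[Definition 5.1]{GH}, with the $p$-th triangle suspended $p$ times.

\begin{defn}
\label{deffiltered}
A \emph{filtered $n$-Postnikov system based on the bar resolution} of $X$ is a differential graded $A$-module $M=\bigcup_{p\leq n}M_p$, filtered by submodules $0=M_{-1}\subset M_0\subset\cdots$, with identifications $M_p/M_{p-1}=C_p$ such that $j\partial=D$ in the long exact sequences
\[ \cdots\longrightarrow H_*(M_{p-1})\longrightarrow H_*(M_p)\xrightarrow{\ j\ }P_p\xrightarrow{\ \partial\ }H_*(M_{p-1})\longrightarrow\cdots. \]
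A morphism is a filtered chain map which induces $g_1\otimes1$ on every $P_p$, for some $R$-linear $g_1$, taken up to filtration preserving homotopy. We call this category $\cF_n$.
\end{defn}

Passing to triangles gives a functor $\cF_n\to\cP_n$. It is essentially surjective: inductively, represent $\partial$ by a chain map on the free module $C_p$ and replace $M_p$ by its mapping cone. By Section 3, the bar construction is a functor to $\cF_n$.

Let $M$ be an object of $\cF_n$. The subspace $X=X\otimes1$ of $M_0$ consists of cycles, so we have linear maps $\iota_p\colon X\to H_*(M_p)$ for $p\leq n$.

\begin{lemma}
\label{exact}
\begin{enumerate}[(a)]
\item For $p\geq1$ the map $\iota_p$ is $R$-linear, and its image is that of $H_*(M_{p-1})\to H_*(M_p)$, namely $\ker j$.
\item For $p<n$ the map $\iota_p$ is injective.
\item If $n$ is finite and $M=B_nX$, then $\ker\iota_n=N(X)$.
\end{enumerate}
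\end{lemma}
\begin{proof}
Clearly $\iota_0$ is injective. The map $P_0=H_*(M_0)\to H_*(M_1)$ has kernel $DP_1$, so it is the augmentation $P_0\to X$ followed by an $R$-linear injection, which is $\iota_1$. This settles the cases $p\leq1$, and (c) for $n=1$. Let $p\geq2$ and argue by induction, using the exactness of \eqref{bar}.

If $z\in H_*(M_{p-1})$ then $Djz=j\partial jz=0$, so $jz=Dc=j\partial c$ for some $c\in P_p$. Hence $z-\partial c\in\ker j=\iota_{p-1}X$. Since $\partial c$ maps to zero in $H_*(M_p)$, this proves (a).

Next, $\iota_px=0$ if and only if $\iota_{p-1}x=\partial c$ for some $c\in P_p$. Such a $c$ satisfies $Dc=j\iota_{p-1}x=0$, so it lies in $DP_{p+1}$. Therefore
\[ \ker\iota_p=\iota_{p-1}^{-1}(\partial DP_{p+1}). \]
If $p<n$ then $\partial D=\partial j\partial=0$ on $P_{p+1}$, which proves (b). For (c), extend $m$ by zero to $V_{n+1}$ and let $v\in V_{n+1}$. The image of $dv\in B_nX$ in $C_n$ represents $Dv$, and $d(dv)=\omega(v)$ by Lemma \ref{formulas} and \eqref{triangular}. Thus
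\begin{equation}
\label{obstruction}
\partial Dv=\iota_{n-1}\omega(v).
\end{equation}
As $\partial D$ is $R$-linear and $\iota_{n-1}$ is $R$-linear and injective, (c) follows.
\end{proof}

\begin{lemma}
\label{key}
Let $p\leq n$ and $z\in M_p$. Suppose that $dz\in X$ and that the image of $z$ in $C_p$ is a boundary. Then $dz=0$, and
\[ z=x+dy\qquad\text{for some $x\in X$ and $y\in M_p$,} \]
with $x=0$ if $p=0$.
\end{lemma}
\begin{proof}
Subtracting from $z$ the boundary of an element of $M_p$, we may assume that $z\in M_{p-1}$. If $p=0$ we are done. Otherwise $dz\in\ker\iota_{p-1}$, which is zero by Lemma \ref{exact}(b). Now apply Lemma \ref{exact}(a) to the cycle $z$.
\end{proof}

\begin{prop}
\label{objects}
Every filtered $n$-Postnikov system $M$ for $X$ is isomorphic to $B_nX$ for some $A_{n+1}$-structure on $X$, by an isomorphism inducing the identity on each $C_p$.
\end{prop}
\begin{proof}
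We have $M_0=B_0X$. Let $p\geq1$, and suppose that $m$ has been defined on $V_{<p}$, that $\omega=0$ there, and that $M_{p-1}$ has been identified with $B_{p-1}X$. Choose a splitting $M_p=M_{p-1}\oplus C_p$ of graded $A$-modules and write $d_M$ for the differential of $M$. Define $m$ provisionally on $V_p$ by the action if $p=1$, and by zero if $p>1$.

For $v\in V_p$ consider
\[ z=d_Mv-dv\in M_{p-1}. \]
Both terms represent $Dv$ in $P_{p-1}$, so the image of $z$ in $C_{p-1}$ is a boundary. By Lemma \ref{formulas} and \eqref{triangular}, $dz=-\omega(v)\in X$. Lemma \ref{key} now gives $\omega(v)=0$ and $z=x_v+dy_v$, with $y_v\in M_{p-1}$, and with $x_v=0$ if $p=1$.

Add $x_v$ to $m(v)$. This adds $x_v$ to $dv$, and by \eqref{depends} it does not affect $\omega$ on $V_{\leq p}$. We now have $d_M(v-y_v)=dv$. Hence $v\mapsto v-y_v$ extends the identification of $B_{p-1}X$ with $M_{p-1}$ to an isomorphism $B_pX\to M_p$ inducing the identity on $C_p$.
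\end{proof}

\begin{prop}
\label{full}
Let $X,X'$ be $A_{n+1}$-modules. Every morphism $B_nX\to B_nX'$ in $\cF_n$ is represented by $\hat g$ for some $A_{n+1}$-map $g$.
\end{prop}
\begin{proof}
Let $F$ represent the morphism and induce $g_1\otimes1$ on each $P_p$. Let $p\geq0$, and suppose that $g$ has been defined on $V_{<p}$, that $\delta g=0$ there, and that $F=\hat g$ on $B_{p-1}X$. Define $g$ provisionally on $V_p$ as $g_1$ if $p=0$, and as zero if $p>0$.

For $v\in V_p$ consider
\[ z=Fv-\hat gv\in B_pX'. \]
Both terms represent $(g_1\otimes1)v$ in $P'_p$, so the image of $z$ in $C'_p$ is a boundary. Since $dv\in B_{p-1}X$, Lemma \ref{formulas} and \eqref{triangular} give
\[ dz=\hat g\,dv-d\hat gv=-(\delta g)(v)\in X'. \]
By Lemma \ref{key}, $(\delta g)(v)=0$ and $z=x_v+dy_v$, with $y_v\in B_pX'$, and with $x_v=0$ if $p=0$.

Add $x_v$ to $g(v)$; by \eqref{depends} we still have $\delta g=0$ on $V_{\leq p}$. Let $K_p$ be the $A$-linear map which sends $v\in V_p$ to $y_v$ and is zero on the other $V_q$. It is a filtered homotopy, and $F-[d,K_p]=\hat g$ on $B_pX$. Replace $F$ by $F-[d,K_p]$ and continue. The sum of the $K_p$, which is finite on each $V_q$, is a filtered homotopy from the original $F$ to $\hat g$.
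\end{proof}

\begin{prop}
\label{faithful}
An $A_{n+1}$-map $g\colon X\to X'$ is homotopic to zero if and only if $\hat g$ is zero in $\cF_n$.
\end{prop}
\begin{proof}
Let $g=\delta h+e$ as in Definition \ref{defhomotopy}. Then $\widehat{\delta h}=[d,\hat h]$. If $n$ is finite, Lemma \ref{exact}(c) gives $e(v)=dy_v$ for $v\in V_n$, with $y_v\in B_nX'$. So $\hat e=[d,K]$, where $K$ sends $v\in V_n$ to $y_v$ and is zero on $V_{<n}$. Thus $\hat g$ is zero in $\cF_n$.

Conversely, let $\hat g=[d,K]$ with $K$ filtered. Suppose that $K$ vanishes on $B_{p-1}X$, which is no condition when $p=0$. Then $g$ vanishes on $V_{<p}$, and
\[ dKv=g(v)\in X'\qquad\text{for } v\in V_p. \]
If $p=n$, Lemma \ref{exact}(c) gives $g(V_n)\subset N(X')$, so $g$ is homotopic to zero.

If $p<n$, apply Lemma \ref{key} to $z=Kv$, regarded as an element of $B_{p+1}X'$ with zero image in $C'_{p+1}$. We get $Kv=x_v+dy_v$ with $y_v\in B_{p+1}X'$. Define $h_p(v)=x_v$ and $L(v)=y_v$ on $V_p$, and let both maps be zero on the other $V_q$. Extend $L$ to an $A$-linear map and put
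\[ K'=K-\hat h_p-[d,L]. \]
This map vanishes on $B_pX$. It is filtered, because $[d,L]$ takes values in $B_{p+1}X'$. Moreover $[d,K']=\widehat{g-\delta h_p}$. So we may replace $(g,K,p)$ by $(g-\delta h_p,K',p+1)$ and continue. For finite $n$ we reach $p=n$. For $n=\infty$ we obtain $g=\delta\bigl(\sum_ph_p\bigr)$, the sum being finite on each $V_q$.
\end{proof}

Propositions \ref{objects}, \ref{full} and \ref{faithful} say that the bar construction on homotopy classes is well defined, essentially surjective, full and faithful. It commutes with truncation by its definition. This proves Theorem \ref{main}.

\begin{cor}
\label{moduli}
The groupoid of $A_{n+1}$-structures on $X$ and homotopy classes of maps with $g_1=\id$ is equivalent to the groupoid of filtered $n$-Postnikov systems for $X$ and morphisms inducing the identity on the bar resolution. Two structures are isomorphic in this groupoid if and only if they are related by an invertible $A_{n+1}$-map with $g_1=\id$.
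\end{cor}
\begin{proof}
Homotopic maps have the same $g_1$, by \eqref{depends}. If $g_1$ is invertible then so is $g$: the equation $g'\hat g=\id$ can be solved for $g'$ by induction on word length, and $\hat g'$ is the inverse of the chain map $\hat g$. Now use Theorem \ref{main} and Proposition \ref{objects}.
\end{proof}

\section{The obstruction to extending by one stage}

Here we return to Postnikov systems in $\cD(A)$ and prove Corollary \ref{maincor}. Its first assertion follows from Proposition \ref{objects}, since $\cF_n\to\cP_n$ is essentially surjective. An extension of the system $B_nX$ by one stage means a map $\partial\colon C_{n+1}\to sB_nX$ in $\cD(A)$ such that $j\partial$ induces $D$. The second assertion is therefore the following.

\begin{thm}
\label{extensions}
Let $n$ be finite and let $X$ be an $A_{n+1}$-module. The bar construction gives a bijection from the $A_{n+2}$-structures extending the given one to the linear maps $\lambda\colon V_{n+1}\to H_*(B_nX)$ of degree $-1$ with $j\lambda=D|_{V_{n+1}}$.
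\end{thm}
\begin{proof}
If some $\lambda$ exists, its mapping cone is a filtered $(n+1)$-Postnikov system, so $N(X)=\ker\iota_n=0$ by Lemma \ref{exact}. Hence both sets are empty unless the obstruction $\omega$ is zero.

Suppose that $\omega=0$. The $A_{n+2}$-structures are then given by arbitrary maps $u\colon V_{n+1}\to X$ of degree $-1$. The associated map $v\mapsto[dv]$ is $\lambda_0+\iota_nu$, where $\lambda_0$ belongs to $u=0$. By Lemma \ref{exact}, $\iota_n\colon X\to\ker j$ is bijective, so every $\lambda$ arises from exactly one $u$.
\end{proof}

For $n\geq2$ the obstruction cocycles themselves agree. On the Postnikov side the cocycle is the map $P_{n+1}\to X$ through which $\partial D$ factors, and \eqref{obstruction} identifies it with the $R$-linear extension of $\omega$. Since $DD=0$, this also shows without computation that $\omega$ defines a cocycle (compare \cite[Lemma 3.2]{GH}).

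\appendix

\section{Maps of Postnikov systems in the derived category}

This appendix is not used in the proofs above. It shows that the morphisms in \cite[Theorems 1.1 and 5.8]{GH} must be changed on both sides. In the two examples $A=R$ is concentrated in degree zero, so $b$ and $\tau$ have no higher components.

\begin{example}
\label{exfaithful}
Let $A=k$. We claim that the category of minimal $A_3$-modules and $A_3$-maps is not equivalent to $\cP_2$.

Here $\cD(k)$ is the category of graded vector spaces, $P_p\cong s^pX$, the map $D\colon P_1\to P_0$ is zero, and $D\colon P_2\to P_1$ is invertible. For any object $M$ of $\cP_2$ we thus have an exact sequence
\[ 0\longrightarrow X\longrightarrow H_*(M_1)\xrightarrow{\ j\ }P_1\longrightarrow0, \]
and it is split by $\partial D^{-1}$. So $H_*(M_1)=X\oplus\partial P_2$ and $H_*(M_2)=X$. It follows that each linear map $g_1\colon X\to X'$ of degree zero extends to exactly one morphism $M\to M'$. In particular $\cP_2$ has the following property: if there is more than one morphism $M\to M'$, then there is more than one morphism $M'\to M$.

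Now take $X=k$ in degree $0$ and $X'=k$ in degree $2$, both with $m_3=0$. The space $V_2$ is one-dimensional of degree $2$. By \eqref{depends}, any linear map $V_2\to X'$, extended by zero, is an $A_3$-map. So there is more than one $A_3$-map $X\to X'$. The only $A_3$-map $X'\to X$ is zero, because $V'_{\leq2}$ lies in degrees $2,3,4$. The property above fails, and the claim follows.

These maps $X\to X'$ are null-homotopic: for $h\colon V_1\to X'$ of degree $1$, extended by zero, $(\delta h)(x[1|1])=-h(x[1])$. Hence homotopy classes are needed with target $\cF_2$ as well.
\end{example}

\begin{example}
\label{exfull}
Let $A=k[\epsilon]/(\epsilon^2)$, $n=1$, and $X=k$ in degree $0$, with generator $x$. We claim that the bar construction is not full as a functor to $\cP_1$.

The module $B_1X$ has an $A$-basis $e=x$, $e_1=x[1]$, $e_\epsilon=x[\epsilon]$, with $de_1=0$ and $de_\epsilon=e\epsilon$, where $e\epsilon=x\otimes\epsilon$. Following \cite{Fe}, define a chain map $F\colon B_1X\to B_1X$ by
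\[ Fe=Fe_1=0,\qquad Fe_\epsilon=e_\epsilon\epsilon. \]
It vanishes on $B_0X$, and $jF\colon B_1X\to C_1$ is null-homotopic by the homotopy $e\mapsto e_\epsilon$. So $F$, together with the zero maps of $C_0$ and $C_1$, is a morphism in $\cP_1$ with $g_1=0$.

This morphism is not zero. A null-homotopy of $F$ would have the form $Ke=e_1a+e_\epsilon c$ with $a,c\in A$. Evaluating $F=[d,K]$ on $e$ gives $c\epsilon=0$, while evaluating it on $e_\epsilon$ gives $c\epsilon=\epsilon$. On the other hand, an $A_2$-map $X\to X$ with $g_1=0$ is zero, because $V_1$ lies in degree $1$. This proves the claim.
\end{example}

The proof of \cite[Theorem 5.8]{GH} breaks at the two corresponding places. It asserts that distinct $A_{n+1}$-maps induce distinct maps of Postnikov systems. It also asserts, in our notation, that two maps of triangles which agree on $M_{p-1}$ and $C_p$ differ by a composite $M_p\to C_p\to M'_{p-1}\to M'_p$. In Example \ref{exfull} every such composite is zero for degree reasons.

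A weaker form of fullness does hold for $\cP_n$, with the loss of one stage.

\begin{prop}
Let $n\geq2$, let $X,X'$ be $A_{n+1}$-modules, and let $f_p\colon B_pX\to B_pX'$ be the components of a morphism in $\cP_n$ over $g_1$. Then $g_1$ extends to an $A_n$-map $g$ such that, for $1\leq p\leq n$, the restriction of $f_p$ to $B_{p-1}X$ is represented by $\hat g$. In particular, if $B_nX\cong B_nX'$ in $\cP_n$, then $X$ and $X'$ are isomorphic as $A_n$-modules.
\end{prop}
\begin{proof}
Maps out of $B_pX$ in $\cD(A)$ are homotopy classes of chain maps, since $B_pX$ is a finite extension of free modules. Let $p<n$. Suppose that $g$ is defined on $V_{<p}$, that $\delta g=0$ there, and that $f_p$ has a representative $F$ equal to $\hat g$ on $B_{p-1}X$. For $p=0$ take $F=g_1\otimes1$, $g|_{V_0}=g_1$ and $x_v=y_v=0$ below. For $p>0$ extend $g$ by zero to $V_p$.

As in Proposition \ref{full}, $z=Fv-\hat gv$ satisfies $dz=-(\delta g)(v)$ for $v\in V_p$. Lemma \ref{key}, applied in $B_{p+1}X'$, gives $(\delta g)(v)=0$ and $z=x_v+dy_v$ with $y_v\in B_{p+1}X'$. After adding $x_v$ to $g(v)$, the maps $F$ and $\hat g$ are homotopic as maps $B_pX\to B_{p+1}X'$. Their common class is the restriction of $f_{p+1}$. Homotopies extend from the graded summand $B_pX$ to $B_{p+1}X$, so $f_{p+1}$ has a representative equal to $\hat g$ on $B_pX$. This completes the induction. The last assertion holds because $g$ is invertible when $g_1$ is, as in the proof of Corollary \ref{moduli}.
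\end{proof}

\end{document}
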